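# Correlation-Robust Allocation with Costly Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal allocates a good to one of $I$ agents without monetary transfers. Each agent privately knows the value he would create, and the principal can verify this value at a cost. Favored-agent mechanisms are known to be optimal when the values are independent with known distributions, and also when only their supports and means are known. We study the general problem in which the principal has arbitrary convex information about each marginal distribution and none about the dependence. We show that favored-agent mechanisms may then secure only a fraction $1/I$ of the optimal worst-case expected payoff. We introduce rival-claim mechanisms, in which an agent's chance of winning without inspection is a function of the best competing report. They always secure half of the optimum, this factor is tight, and they are asymptotically optimal in thick markets. For identical agents we obtain a closed-form solution in which higher winning reports are inspected *less* often. With $K$ goods, clearing-price mechanisms secure a fraction $1-\sqrt{2/K}$. Finally, for every screening technology with nonnegative payoffs, including limited penalties and imperfect inspection, the problem reduces to single-agent problems at a constant-factor loss that vanishes as $K$ grows.

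## 1. Introduction

A funding agency has one grant and several applicants. Every applicant wants the grant and knows how much value he would create with it. The agency cannot charge for the grant, but it can check a claim at a cost. Deans who assign positions and firms that assign budgets face the same problem. We call the owner of the good the principal, the applicants agents, and their private values types.

Ben-Porath et al. [4] solve this problem for independent types with known distributions. The solution is a *favored-agent mechanism*. One designated agent wins without inspection unless a rival reports a high type, in which case the best claim is inspected. Bayrak et al. [2] point out that types are rarely independent in applications. They prove that favored-agent mechanisms remain optimal against the worst joint distribution consistent with given supports and bounds on the means.

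In their setting the worst case is a point mass, so the optimal guarantee can also be earned without reading any report. This leaves open what the principal should do if she knows that the types are dispersed, which makes screening worthwhile, but does not know how they are correlated. We address this question for every ambiguity set defined by closed convex constraints on the marginals. This includes known marginals, moment constraints, and Wasserstein balls around each agent's empirical distribution.

The answer differs from the classical one. If the types are weakly dependent, the best claim tends to be high, and inspecting it pays. If they are strongly dependent, one agent's high claim is evidence in favor of the others, and inspection is wasteful. A favored-agent mechanism inspects precisely when a rival reports a high type, so it is exposed to the second case. The principal can hedge against both cases by sometimes *waiving* inspection because a rival reports a high type.

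Our proofs have two steps. We first bound the optimal guarantee by letting the adversary mix product distributions. Duality turns this bound into a family of single-agent mechanisms indexed by a shadow price of the good. These mechanisms would attain the bound if all agents faced the market-clearing price, but that price can be manipulated. We therefore compute each agent's price from the other agents' reports and bound the resulting loss separately at every type profile.

Our main contributions are the following.

(i) Randomized favored-agent mechanisms secure exactly a fraction $1/I$ of the optimum in the worst case. For nonnegative types the fraction is of order $1/\sqrt I$.

(ii) Rival-claim mechanisms secure half of the optimum for every marginal ambiguity set. The factor is tight for this class, and the best mechanism in the class can be computed in polynomial time for finite instances.

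(iii) If the agents form classes of at least $k$ ex-ante identical members, rival-claim mechanisms are optimal up to $O(1/k)$. For a single class we derive the limiting value, the worst-case dependence and the mechanism in closed form.

(iv) For $K$ goods and arbitrarily asymmetric agents, we secure a fraction $1-\sqrt{2/K}$. For general screening technologies we secure a universal constant fraction, and a fraction $1-O(K^{-1/5})$. This addresses the extensions to multiple goods, limited penalties and imperfect inspection proposed in [2].

*Literature Review.* Costly verification goes back to Townsend [17]. The model of [4] has been adapted to limited penalties [13, 14], multiple goods [7] and goods of different quality [11]. We borrow from [4] the description of incentive compatibility through an agent's minimal winning probability. The closest robust results are those of [2] and of Chen et al. [6], whose ambiguity sets also contain a worst-case point mass. Correlation under a *known* prior is studied by Kattwinkel and Knoepfle [12] for one agent and a privately informed principal, and by Niemeyer and Preusser [15] for many agents without verification. The exemption rules used below are the dominant-strategy mechanisms of [15], supplemented with inspection.

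The correlation-robust approach is due to Carroll [5]. For single-item auctions, Bei et al. [3] obtain a $4.78$-approximation by posted prices, while He and Li [10] and Zhang [18] obtain asymptotically optimal auctions. These results rely on payments. Our upper bound is a robust version of the ex-ante relaxation, which Alaei [1] uses to reduce multi-agent problems to single-agent problems under *independent* types. Pricing each agent from the others' reports, and randomizing so that these prices nearly agree, is an idea from prior-free auctions [8]. We know of no earlier guarantee of this kind for costly verification with general marginals and unknown correlation.

Section 2 introduces the model and the upper bound. Sections 3, 4 and 5 treat favored-agent mechanisms, rival-claim mechanisms and thick markets. Section 6 treats multiple goods and general technologies, Section 7 gives a numerical illustration, and Section 8 concludes. All proofs are in the appendix.

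*Notation.* We write $a^+=\max\{a,0\}$, and $\mathbb 1_E$ is the indicator of $E$. The vector $\boldsymbol t_{-i}$ omits the $i$-th entry of $\boldsymbol t$. The set $\mathcal P_0(\mathcal S)$ of distributions on a compact metric space $\mathcal S$ carries the weak topology. Random variables carry tildes.

## 2. Problem Statement and Preliminaries

There are $I\ge2$ agents. Agent $i$ has a type $t_i$ in a compact set $\mathcal T_i\subset\mathbb R$ and can be inspected at cost $c_i>0$. Types are measured net of the principal's value for keeping the good, so they may be negative. The setting of [2] has nonnegative types. Let $\mathcal T=\prod_i\mathcal T_i$, and fix $\overline\nu>0$ that is at least as large as every type. There are $K$ identical goods, and each agent wants one. We set $K=1$ in Sections 3–5.

As in [2], a mechanism consists of Borel functions $p_i,q_i$ on $\mathcal T$. Here $p_i$ is the probability that agent $i$ wins, and $q_i$ is the probability that he wins and is inspected. An agent caught lying loses the good. A mechanism is *feasible* if, for all $i$, $\boldsymbol t$ and $t_i'$,

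$$0\le q_i(\boldsymbol t)\le p_i(\boldsymbol t)\le1,\qquad \sum_jp_j(\boldsymbol t)\le K, \tag{FC}$$

$$p_i(\boldsymbol t)\ge p_i(t_i',\boldsymbol t_{-i})-q_i(t_i',\boldsymbol t_{-i}). \tag{IC}$$

Any probabilities satisfying (FC) can be implemented by a lottery over sets of at most $K$ winners. The principal's payoff is $\pi(\boldsymbol t)=\sum_i(p_i(\boldsymbol t)t_i-q_i(\boldsymbol t)c_i)$.

**Definition 1 (Marginal Ambiguity Set).** Given nonempty, closed and convex sets $\mathcal P_i\subseteq\mathcal P_0(\mathcal T_i)$, the marginal ambiguity set $\mathcal P$ consists of all distributions on $\mathcal T$ whose $i$-th marginal belongs to $\mathcal P_i$ for every $i$.

The *guarantee* of a mechanism is its worst-case expected payoff over $\mathcal P$. The principal solves

$$z^\star=\sup_{(\boldsymbol p,\boldsymbol q)\text{ feasible}}\ \inf_{\mathbb P\in\mathcal P}\ \mathbb E_{\mathbb P}[\pi(\tilde{\boldsymbol t})]. \tag{MDP}$$

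We call $x_i=t_i-c_i$ the *net claim* of agent $i$, and we write

$$y_i=\max_{j\ne i}x_j,\qquad m=\max\{0,x_1,\dots,x_I\}.$$

**Definition 2 (Exemption Rule).** Let $K=1$. An exemption rule consists of Borel functions $\phi_i(\boldsymbol t_{-i})\ge0$ with $\sum_i\phi_i(\boldsymbol t_{-i})\le1$ on $\mathcal T$. Agent $i$ wins without inspection with probability $\phi_i(\boldsymbol t_{-i})$. With the remaining probability, the first agent with the highest net claim wins and is inspected if this claim is positive, and the principal keeps the good otherwise.

Every exemption rule is feasible, because $p_i-q_i=\phi_i\le p_i$ and $\phi_i$ does not depend on $t_i$. Its payoff is

$$\pi(\boldsymbol t)=m+\sum_i\phi_i(\boldsymbol t_{-i})(t_i-m). \tag{1}$$

We now construct an upper bound on $z^\star$. Suppose the principal faces only agent $i$, whose type has distribution $\mathbb G$, and pays a price $\nu$ whenever she allocates a good. She can then earn at most

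$$\psi_i(\mathbb G,\nu)=\mathbb E_{\mathbb G}\big[(\tilde t-c_i-\nu)^+\big]+\big(\mathbb E_{\mathbb G}[\min\{\tilde t-\nu,c_i\}]\big)^+ .$$

A *state* is an element $(\nu,\mathbb G_1,\dots,\mathbb G_I)$ of the compact set $\Omega=[0,\overline\nu]\times\prod_i\mathcal P_0(\mathcal T_i)$. A distribution $\lambda$ on $\Omega$ is *admissible* if $\int\mathbb G_i\,\mathrm d\lambda\in\mathcal P_i$ for all $i$. For $\Lambda\ge1$ define

$$w_\Lambda=\min_{\lambda\text{ admissible}}\int\Big(K\nu+\Lambda\sum_i\psi_i(\mathbb G_i,\nu)\Big)\,\mathrm d\lambda. \tag{2}$$

Values $\Lambda>1$ are needed only for Section 5.

**Proposition 1 (Price Decomposition).** *We have $z^\star\le w_1$. Moreover, for all $\Lambda\ge1$ and $\eta>0$ there are continuous functions $u_i:\mathcal T_i\to\mathbb R$, nondecreasing functions $h_i:[0,\overline\nu]\to\mathbb R$ and continuous functions $a_i:[0,\overline\nu]\to[0,\Lambda]$ with $a_i(\overline\nu)=0$ such that the following hold.*

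(a) *The function $s(\boldsymbol t)=\sum_iu_i(t_i)$ satisfies $\mathbb E_{\mathbb P}[s(\tilde{\boldsymbol t})]\ge w_\Lambda-\eta$ for all $\mathbb P\in\mathcal P$.*

(b) *$\sum_ih_i(\nu)\le K\nu$ for all $\nu$.*

(c) *$u_i(t_i)\le h_i(\nu)+\Lambda(x_i-\nu)^++a_i(\nu)\min\{t_i-\nu,c_i\}$ for all $i$, $t_i$ and $\nu$.*

*Agents with the same data $(\mathcal T_i,c_i,\mathcal P_i)$ can be assigned the same functions.*

By (a), it suffices to compare $\pi(\boldsymbol t)$ with $s(\boldsymbol t)$ at each profile $\boldsymbol t$. One may read $a_i(\nu)$ as the probability with which agent $i$ should win without inspection at price $\nu$.

**Remark 1.** The bound $w_1$ remains valid if the state is made public and the principal may use any Bayesian incentive compatible mechanism for the product distribution $\bigotimes_i\mathbb G_i$. Indeed, the proof applies equally to interim probabilities. Our guarantees therefore also hold relative to this stronger benchmark.

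## 3. Favored-Agent Mechanisms

A favored-agent mechanism is an exemption rule in which $\phi_{i^\star}$ equals $\mathbb 1_{y_{i^\star}<\nu^\star}$ or $\mathbb 1_{y_{i^\star}\le\nu^\star}$ for one agent $i^\star$ and some $\nu^\star\in\mathbb R$, while $\phi_i=0$ for all $i\ne i^\star$. This agrees with [2], except that we let the principal keep the good instead of inspecting a negative net claim, which only helps her. Let $z^{\rm FA}$ be the supremum of the guarantees of all randomizations over favored-agent mechanisms.

For support-only and Markov ambiguity sets, [2] shows that $z^{\rm FA}=z^\star$. This does not extend to other marginal information.

**Theorem 1.**

(i) *We always have $z^{\rm FA}\ge z^\star/I$. For every $I$, the factor $1/I$ cannot be improved, even for identical agents with known marginals.*

(ii) *If all types are nonnegative, then $z^{\rm FA}\ge z^\star/(2\sqrt I+1)$. For every $I$, there is such an instance with known marginals and $0<z^{\rm FA}\le12z^\star/\lfloor\sqrt I\rfloor$.*

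The instance behind (i) is simple. Each type equals $c+1$ with a small probability and $-1$ otherwise, where $c$ is a large inspection cost. Inspecting the best claim earns $1$, however many agents have the high type. Now let each agent win without inspection with probability $1/c$ whenever a rival reports the high type. The principal then earns almost $1$ *per high agent*, so her expected payoff is nearly independent of the correlation.

## 4. Rival-Claim Mechanisms

The example suggests keeping the statistic $y_i$ and dropping the requirement that $\phi_i$ decrease in it.

**Definition 3 (Rival-Claim Mechanism).** A rival-claim mechanism is an exemption rule of the form $\phi_i(\boldsymbol t_{-i})=\varphi_i(y_i)$.

At any profile, all agents except at most one have the same $y_i$. Hence nonnegative functions $\varphi_i$ define a rival-claim mechanism whenever

$$\sum_i\varphi_i(y)\le\tfrac12\quad\text{for all }y. \tag{3}$$

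Let $z^{\rm RC}$ be the supremum of the guarantees of all rival-claim mechanisms.

**Theorem 2.** *For every marginal ambiguity set,*

$$z^{\rm RC}\ \ge\ \tfrac12w_1\ \ge\ \tfrac12z^\star .$$

*For every $I\ge3$, the factor $1/2$ relative to $z^\star$ cannot be improved. If the type spaces are finite and the sets $\mathcal P_i$ are given by linear inequalities, all with rational data, then an optimal rival-claim mechanism can be computed in polynomial time.*

To see the idea, suppose that $\sum_ia_i\le1$ everywhere. Proposition 1 at the price $\nu=m$ gives $s\le m+\sum_ia_i(m)(t_i-m)$. By (1), the probabilities $\phi_i=a_i(m)$ would thus be optimal. They are not incentive compatible, because the agent with the highest net claim controls $m$. We therefore use the price $y_i^+$ for agent $i$, which affects only this one agent. His price falls by at most $m$, and since $h_i$ is monotone, this costs at most $m$. Halving all exemption probabilities restores feasibility and leaves enough inspection to cover that cost.

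## 5. Thick Markets

The factor $1/2$ disappears when no agent is unique. The limiting value is given by a problem with a single scalar latent variable:

$$w_\infty=\inf\Big\{\mathbb E[\tilde\nu]\ :\ \tilde t_i-c_i\le\tilde\nu\ \text{ and }\ \mathbb E[\tilde t_i\,|\,\tilde\nu]\le\tilde\nu\ \text{ almost surely for all }i\Big\}. \tag{4}$$

The infimum ranges over all joint distributions of $\tilde\nu\in[0,\overline\nu]$ and $\tilde{\boldsymbol t}$ under which the distribution of each $\tilde t_i$ belongs to $\mathcal P_i$. The constraints say that, given $\tilde\nu$, no agent is worth more than $\tilde\nu$ with or without inspection. They involve only the pairs $(\tilde\nu,\tilde t_i)$, so $w_\infty$ does not change when an agent is replicated.

**Theorem 3.** *Suppose that the agents form classes of at least $k$ members, and that members of a class have the same data $(\mathcal T_i,c_i,\mathcal P_i)$. With $\overline c=\max_ic_i$, we have*

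$$\frac{k\,w_\infty-\overline c}{k+1}\ \le\ z^{\rm RC}\ \le\ z^\star\ \le\ w_\infty .$$

Thus rival-claim mechanisms are optimal up to $(\overline\nu+\overline c)/(k+1)$, regardless of the number of classes. The proof also shows that types that are independent conditional on $\tilde\nu$ are asymptotically the worst case.

We now solve the leading case explicitly. Suppose that all agents have cost $c$ and the same known marginal, with a continuous positive density $f$ on $[\underline t,\overline t]$. Assume that $\overline t>c$, so that inspection can pay, and that $\mathbb E[\tilde t]\le0$, so that an unscreened agent is not worth the good. On $[0,\overline t-c]$, let $b$ solve

$$b'(\nu)=\frac{c\,f(\nu+c)}{(\nu+b(\nu))\,f(-b(\nu))},\qquad b(\overline t-c)=-\underline t, \tag{5}$$

and set $\theta(\nu)=\exp\big(-\int_0^\nu(v+b(v))^{-1}\,\mathrm dv\big)$.

**Theorem 4.** *Equation (5) has a positive solution on $[0,\overline t-c]$, and*

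$$w_\infty=\mathbb E\big[\tilde t\,\mathbb 1_{\tilde t\notin[-b(0),\,c]}\big].$$

*The rival-claim mechanism $\varphi_i(y)=(1-\theta(y^+))/I$ guarantees at least $w_\infty-c/I$. In contrast, $z^{\rm FA}=\mathbb E[(\tilde t-c)^+]<w_\infty$ for every $I$.*

The adversary pools each high type $\nu+c$ with the low type $-b(\nu)$, so the best types are matched with the worst. The principal keeps the good if $m=0$. Otherwise, up to a correction of at most $1/I$, she inspects the best claim with probability $\theta(m)$ and runs a uniform lottery with the remaining probability. As $\theta$ is strictly decreasing, higher claims are inspected less often, which reverses the prescription of [4].

## 6. Multiple Goods and General Technologies

With $K$ goods, the analogue of the highest net claim is a market-clearing price. Take the functions $a_i$ of Proposition 1 with $\Lambda=1$. Let the demand of agent $j$ at price $\nu$ be $1$ if $x_j\ge\nu$ and $a_j(\nu)$ otherwise.

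The *clearing-price mechanism with supply $k$* serves the demand at the highest price at which total demand reaches $k$. Agent $i$ wins without inspection with probability $a_i(\nu_i)$, where $\nu_i$ is the clearing price computed with his own demand replaced by $a_i$. We average the resulting probabilities over several supplies, together with those of the mechanism that inspects the $K$ best claims. The appendix gives the weights and the treatment of ties.

**Theorem 5.** *For every marginal ambiguity set, every $K\ge1$ and every $\eta>0$, such an average is feasible and guarantees at least*

$$\max\Big\{\tfrac13,\ 1-\sqrt{2/K}\Big\}\,w_1-\eta .$$

The reduction to single-agent problems does not depend on perfect verification. Let the type spaces be finite. A *menu* for agent $i$ is a pair $(p,r)$ of functions on $\mathcal T_i$. They record the winning probability and the principal's payoff in an incentive compatible single-agent mechanism.

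**Definition 4 (Screening Technology).** A screening technology for agent $i$ is a compact convex set $\mathcal M_i$ of menus that contains $(0,0)$ and whose elements satisfy $0\le p\le1$ and $0\le r\le\overline\nu p$.

A mechanism now offers each agent $i$ a menu from $\mathcal M_i$ that depends only on $\boldsymbol t_{-i}$, subject to $\sum_ip_i\le K$ at every profile. Its payoff is $\sum_ir_i$. We define $z^\star$ as in (MDP), and $w_1$ as in (2) with

$$\psi_i(\mathbb G,\nu)=\max_{(p,r)\in\mathcal M_i}\mathbb E_{\mathbb G}[r(\tilde t)-\nu p(\tilde t)].$$

**Remark 2.** Suppose that types are nonnegative and that there are finitely many kinds of inspection. Kind $e$ costs $c_e$ and recovers an expected fraction $\kappa_e$ of the good from a liar. This models limited penalties as well as inspections that can miss a lie. The constraints are $q_e\ge0$, $\sum_eq_e\le p$ and $p(t)\ge p(t')-\sum_e\kappa_eq_e(t')$, and the payoff is $r(t)=p(t)t-\sum_ec_eq_e(t)$. Requiring $r\ge0$ entails no loss, since a type with $r(t)<0$ can instead win with probability $\min_{t'}p(t')$ and no inspection.

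**Theorem 6.** *There are absolute constants $C,\gamma>0$ with the following property. For all screening technologies, every marginal ambiguity set, every $K\ge1$ and every $\eta>0$, we have $z^\star\le w_1$, and the price-clock mechanism constructed in the appendix guarantees at least*

$$\max\big\{\gamma,\ 1-CK^{-1/5}\big\}\,w_1-\eta .$$

The difficulty is that demand need not be monotone in the price, so the prices computed for different agents can be far apart. We stop a descending clock for each agent when the others' demand reaches a random level. A change in the order of integration shows that total demand stays close to $K$ even if the agents stop at very different prices. A second, small component handles the profiles at which the clock stops too early.

## 7. Numerical Illustration

Let the types be uniform on $[-1,1]$, and let $c<1$. Then (5) integrates to $\nu+b+c=2e^{(b-1)/c}$. Hence $b_0=b(0)$ is the positive root of $b_0+c=2e^{(b_0-1)/c}$, and Theorem 4 gives

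$$w_\infty=\frac{b_0^2-c^2}4,\qquad z^{\rm FA}=\frac{(1-c)^2}4,\qquad \theta(1-c)=\frac{b_0+c}2 .$$

| $c$ | $z^{\rm FA}$ | $w_\infty$ | Gain in a thick market | Inspection probability at the top type |
|---|---|---|---|---|
| 0.25 | 0.1406 | 0.1653 | 18% | 0.55 |
| 0.50 | 0.0625 | 0.0876 | 40% | 0.64 |
| 0.75 | 0.0156 | 0.0263 | 68% | 0.78 |

The loss from using a favored-agent mechanism is thus substantial even for uniform marginals.

## 8. Conclusions

Favored-agent mechanisms are optimal under known independent distributions and under support and mean information. With richer marginal information and unknown correlation, they can lose almost the entire attainable guarantee. The principal should then treat a rival's high claim as evidence in an agent's favor, even though she cannot rule out independence. Doing so through the best rival claim alone secures half of the optimum in general and nearly all of it in thick markets.

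Some questions remain open. We do not determine an exactly optimal mechanism for a fixed number of agents, and we do not study Pareto robust optimality. The constants and the exponent in Theorem 6 are not optimized, and we do not know whether its assumption of nonnegative payoffs can be removed.

## Appendix: Proofs

We use the minimax theorem [16] in the following form. If $X$ and $Y$ are convex subsets of topological vector spaces, $X$ is compact, and $L$ is affine and continuous in each argument, then $\min_X\sup_YL=\sup_Y\min_XL$.

### Proof of Proposition 1

**Step 1 (Upper bound).** Fix a feasible mechanism, an agent $i$ and $\boldsymbol t_{-i}$, and let $a=\inf_{t_i}p_i(t_i,\boldsymbol t_{-i})$. By (IC) we have $q_i\ge p_i-a$, so

$$p_i(t_i-\nu)-q_ic_i\le(p_i-a)(x_i-\nu)+a(t_i-\nu)\le(x_i-\nu)^++a\min\{t_i-\nu,c_i\}.$$

The second inequality uses $0\le p_i-a\le1-a$. The expectation of the right-hand side under $\mathbb G_i$ is at most $\psi_i(\mathbb G_i,\nu)$. As $\sum_ip_i\le K$ and $\nu\ge0$, the expected payoff under $\bigotimes_i\mathbb G_i$ is at most $K\nu+\sum_i\psi_i(\mathbb G_i,\nu)$. If $\lambda$ is admissible, then the mixture $\int\bigotimes_i\mathbb G_i\,\mathrm d\lambda$ belongs to $\mathcal P$. Hence $z^\star\le w_1$.

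**Step 2 (The functions $u_i$).** Let $g$ denote the integrand in (2), which is continuous on $\Omega$. For continuous functions $u_i$, for $\lambda\in\mathcal P_0(\Omega)$ and for $\mathbb F_i\in\mathcal P_i$, set

$$L=\sum_i\mathbb E_{\mathbb F_i}[u_i]+\int\Big(g-\sum_i\mathbb E_{\mathbb G_i}[u_i]\Big)\mathrm d\lambda .$$

The supremum of $L$ over $\boldsymbol u$ equals $\int g\,\mathrm d\lambda$ if $\int\mathbb G_i\,\mathrm d\lambda=\mathbb F_i$ for all $i$, and it is infinite otherwise. The minimax theorem yields

$$w_\Lambda=\sup_{\boldsymbol u}\Big\{\sum_i\min_{\mathbb F_i\in\mathcal P_i}\mathbb E_{\mathbb F_i}[u_i]+\min_{\Omega}\Big(g-\sum_i\mathbb E_{\mathbb G_i}[u_i]\Big)\Big\}.$$

The objective is concave in $\boldsymbol u$. It is invariant under permutations of agents with the same data and under adding constants to the $u_i$. By averaging over these permutations, we can thus choose a symmetric $\boldsymbol u$ that is optimal up to $\eta/2$. Add a common constant to the $u_i$ so that the minimum over $\Omega$ equals $\eta/2$. Then (a) holds, and

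$$\sum_i\max_{\mathbb G}\big\{\mathbb E_{\mathbb G}[u_i]-\Lambda\psi_i(\mathbb G,\nu)\big\}\le K\nu-\eta/2\qquad\text{for all }\nu\in[0,\overline\nu]. \tag{6}$$

**Step 3 (The functions $h_i$ and $a_i$).** With $\delta=\eta/(2I\Lambda^2)$, define

$$h_i(\nu)=\min_{a\in[0,\Lambda]}\Big\{\delta a^2+\max_{t\in\mathcal T_i}\big[u_i(t)-\Lambda(t-c_i-\nu)^+-a\min\{t-\nu,c_i\}\big]\Big\}.$$

The objective is jointly continuous and strictly convex in $a$. Hence the minimizer $a_i(\nu)$ is unique and continuous, and (c) holds. The objective is nondecreasing in $\nu$, and therefore so is $h_i$. At $\nu=\overline\nu$ it is strictly increasing in $a$, so $a_i(\overline\nu)=0$.

Finally, bound $\delta a^2$ by $\eta/(2I)$, replace the maximum over $t$ by a maximum over $\mathbb G$, and apply the minimax theorem. This shows that $h_i(\nu)$ exceeds the $i$-th term in (6) by at most $\eta/(2I)$, which gives (b). ∎

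### Proof of Theorem 1

**Lower bounds.** Very low and very high thresholds yield favored-agent mechanisms with payoffs $m,t_1,\dots,t_I$. Let $B\le z^{\rm FA}$ be the best guarantee of a mixture of these. By the minimax theorem there is $\mathbb P\in\mathcal P$, with marginals $\mathbb P_i$, under which $\mathbb E[\tilde m]\le B$ and $\mathbb E[\tilde t_i]\le B$ for all $i$. The single state $(0,\mathbb P_1,\dots,\mathbb P_I)$ gives

$$z^\star\le\sum_i\psi_i(\mathbb P_i,0)=\sum_i\max\{\mathbb E[\tilde x_i^+],\mathbb E[\tilde t_i]\}\le IB .$$

Now let all types be nonnegative, and put $\kappa=\sqrt I>1$. Call $t_i$ large if $t_i\le\kappa(t_i-c_i)$. The large types form an upper set. Draw $\boldsymbol t$ from $\mathbb P$ and define a state as follows. Set $\nu=\min\{\overline\nu,\kappa m+B\}$. If $t_i$ is large, let $\mathbb G_i$ be the point mass at $t_i$. Otherwise let $\mathbb G_i$ be $\mathbb P_i$ conditioned on the types that are not large. The resulting $\lambda$ is admissible.

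If $t_i$ is large, then $t_i\le\nu$, and so $\psi_i=0$. Otherwise $\mathbb G_i$ has mean at most $\min\{B,\overline\nu\}\le\nu$, and $(t-c_i)^+\le t/\kappa$ on its support. In that case $\psi_i\le B/\kappa$. Therefore

$$z^\star\le\kappa B+B+IB/\kappa=(2\sqrt I+1)B .$$

**The instance for (i).** Fix $c>2I$ and $\rho=1/(c+2)$. Every agent has cost $c$. His type is $c+1$ with probability $\rho$ and $-1$ otherwise.

Consider the distribution under which all types are equal. Let $\phi^H\le\phi^L$ be the favored agent's exemption probabilities at the high and the low profile. By (1), the expected payoff is $\rho+\rho c\,\phi^H-(1-\rho)\phi^L$. This is at most $\rho$ because $\rho c<1-\rho$. Hence $z^{\rm FA}\le\rho$.

Next, let $\phi_i=\mathbb 1_{y_i>0}/c$. If no agent has the high type, then $\pi=0$. If $N\ge1$ agents have it, then (1) gives

$$\pi=1+N\mathbb 1_{N\ge2}-2(I-N)/c\ \ge\ N(1-2I/c).$$

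Thus $z^\star\ge I\rho(1-2I/c)$. The claim follows as $c\to\infty$.

**The instance for (ii).** Let $k=\lfloor\sqrt I\rfloor$ and $\xi_\ell=(k+1)^\ell$. Form groups $\ell=1,\dots,k$ of $k$ agents each. An agent in group $\ell$ has cost $k\xi_\ell$. His type is $(k+1)\xi_\ell$ with probability $1/\xi_\ell$ and $0$ otherwise. Any remaining agents have type $0$.

As $\sum_\ell1/\xi_\ell\le1$, there are disjoint events of probabilities $1/\xi_\ell$. Let all members of group $\ell$ have their high type on the $\ell$-th event. A favored-agent mechanism pays at most $m+t_{i^\star}$, so $z^{\rm FA}\le k+(k+1)\le3k$.

For agents in group $\ell$, let $\varphi_i(y)=\mathbb 1_{y=\xi_\ell}/(2k)$, and let $\varphi_i=0$ for the remaining agents. Then (3) holds. At a profile with $m>0$, let $\ell$ be the highest group containing a high type, and let $N$ be the number of high types in it. Only group $\ell$ receives exemptions. In (1), its low types contribute at least $-\xi_\ell/2$ in total. Each of its high types contributes $\xi_\ell/2$ if $N\ge2$. Hence $\pi\ge N\xi_\ell/2$. On the other hand,

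$$\sum_ix_i^+\le N\xi_\ell+k\sum_{\ell'<\ell}\xi_{\ell'}\le(N+1)\xi_\ell\le2N\xi_\ell .$$

Thus $\pi\ge\frac14\sum_ix_i^+$, which also holds when $m=0$. Taking expectations gives $z^\star\ge k^2/4$. ∎

### Proof of Theorem 2

**Step 1 (Prices).** Apply Proposition 1 with $\Lambda=1$, and put $A=\sum_ia_i$. Let $\nu_0$ be the largest $\nu$ with $A(\nu)\ge1$, or $0$ if there is none. Since $A$ is continuous and $A(\overline\nu)=0$, we have $A\le1$ on $[\nu_0,\overline\nu]$, and $A(\nu_0)=1$ if $\nu_0>0$.

Given $\boldsymbol t$, set $\nu=\max\{\nu_0,m\}$ and $\nu_i=\max\{\nu_0,y_i\}$. Then $\nu_i=\nu$ for all agents except at most one. If $j$ is an exception, then $\nu_j<\nu=x_j=m$. Moreover,

$$\nu+\sum_ia_i(\nu_i)(t_i-\nu)=m+\sum_ia_i(\nu_i)(t_i-m). \tag{7}$$

This is trivial if $\nu=m$. Otherwise all prices equal $\nu_0>0$, and (7) follows from $A(\nu_0)=1$.

**Step 2 (Guarantee).** Let $\varphi_i(y)=\frac12a_i(\max\{\nu_0,y\})$, which satisfies (3). We claim that

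$$u_i(t_i)\le h_i(\nu)+(\nu-\nu_i)+a_i(\nu_i)(t_i-\nu)\qquad\text{for all }i .$$

If $\nu_i=\nu$, this is (c), because $x_i\le\nu$. If $\nu_i<\nu$, then $x_i=\nu$. In this case $(x_i-\nu_i)^+=\nu-\nu_i$ and $\min\{t_i-\nu_i,c_i\}=c_i=t_i-\nu$. The claim then follows from (c) at the price $\nu_i$ and from $h_i(\nu_i)\le h_i(\nu)$.

Sum over $i$ and note that $\sum_i(\nu-\nu_i)\le m$. Using (b), (7) and (1), we obtain

$$s(\boldsymbol t)\le2m+\sum_ia_i(\nu_i)(t_i-m)=2\pi(\boldsymbol t).$$

By (a), the guarantee is at least $(w_1-\eta)/2$, where $\eta>0$ is arbitrary.

**Step 3 (Tightness).** Fix $c>2$ and $\rho=1/(c+2)$. Agent 1 has cost $c$, and his type is $c+1$ with probability $\rho$ and $-1$ otherwise. Agent 2 has cost $2$, and his type is $1$ with probability $\rho$ and $0$ otherwise. All other agents have cost $1$ and type $0$.

Since $I\ge3$, we have $y_1=-1$ at every profile. A rival-claim mechanism therefore exempts agent 1 with a constant probability $\varphi$. If agents 1 and 2 have their high types simultaneously, its expected payoff is at most $\rho(1+\varphi c)-(1-\rho)\varphi\le\rho$. Hence $z^{\rm RC}\le\rho$.

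Now consider the exemption rule with $\phi_1=t_2/c$, $\phi_2=(1-1/c)\mathbb 1_{t_1=-1}$ and $\phi_i=0$ otherwise. At $(t_1,t_2)=(-1,0)$, $(c+1,0)$, $(-1,1)$ and $(c+1,1)$, it pays $0$, $1$, $1-2/c$ and $2$, respectively. Thus $\pi\ge\mathbb 1_{t_1=c+1}+(1-2/c)t_2$, and $z^\star\ge(2-2/c)\rho$. The claim follows as $c\to\infty$.

**Step 4 (Computation).** By linear programming duality, $z^{\rm RC}$ is the maximum of $\sum_i\min_{\mathbb F_i\in\mathcal P_i}\mathbb E_{\mathbb F_i}[u_i]$ over the variables $u_i(t_i)$ and $\varphi_i(y)\ge0$, subject to

$$\sum_i\varphi_i(y_i)\le1,\qquad\sum_iu_i(t_i)\le m+\sum_i\varphi_i(y_i)(t_i-m)\qquad\text{for all }\boldsymbol t\in\mathcal T .$$

Dualizing the inner minima gives a linear program with polynomially many variables. To find a violated constraint, enumerate the identities and types of the two agents with the highest net claims. This fixes $m$ and all $y_i$. The violation is then additive across the other agents. It can be maximized agent by agent over the types whose net claim does not exceed the second highest one. The ellipsoid method thus solves the program in polynomial time [9]. ∎

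### Proof of Theorem 3

We first show that $\sup_\Lambda w_\Lambda=w_\infty$. Note that $\psi_i(\mathbb G,\nu)=0$ if and only if $\mathbb G$ is supported on $\{t\le\nu+c_i\}$ and has mean at most $\nu$. Given a feasible solution of (4), let $\mathbb G_i$ be the conditional distribution of $\tilde t_i$ given $\tilde\nu$. This defines an admissible $\lambda$ under which all $\psi_i$ vanish. Hence $z^\star\le w_1\le w_\Lambda\le w_\infty\le\overline\nu$.

Conversely, let $\lambda$ be a cluster point of minimizers of (2) as $\Lambda\to\infty$. It is admissible and satisfies $\int\sum_i\psi_i\,\mathrm d\lambda=0$ and $\int\nu\,\mathrm d\lambda\le\sup_\Lambda w_\Lambda$. Draw a state from $\lambda$, and then draw each $\tilde t_i$ from $\mathbb G_i$. By the tower property, this is feasible in (4). Thus $w_\infty\le\sup_\Lambda w_\Lambda$.

Now apply Proposition 1 with any $\Lambda\ge1$ and with the same functions within each class. Define $\nu_0$, $\nu$ and $\nu_i$ as in Step 1 of the previous proof, which holds for every $\Lambda$. By symmetry, $a_i\le1/k$ on $[\nu_0,\overline\nu]$. Hence $\sum_ia_i(\nu_i)\le1+1/k$, and $\phi_i=\frac k{k+1}a_i(\nu_i)$ defines a rival-claim mechanism.

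As $x_i\le\nu$ for all $i$, properties (b) and (c) at the common price $\nu$ give $s\le\nu+\sum_ia_i(\nu)(t_i-\nu)$. Replacing $a_i(\nu)$ by $a_i(\nu_i)$ affects at most one agent $j$, for whom $t_j-\nu=c_j$. By (7), (1) and $m\ge0$,

$$s\le m+\sum_ia_i(\nu_i)(t_i-m)+\frac{\overline c}k\le\frac{k+1}k\,\pi+\frac{\overline c}k .$$

The guarantee is thus at least $(k(w_\Lambda-\eta)-\overline c)/(k+1)$. Let $\eta\to0$ and $\Lambda\to\infty$. ∎

### Proof of Theorem 4

**Step 1 (Existence).** Our assumptions imply $\underline t<0$. By Peano's theorem, (5) can be solved backward from $\overline t-c$ as long as $b$ stays positive, and $b$ is strictly increasing in $\nu$. Differentiation shows that, for $\nu<\overline t-c$,

$$\int_{\nu+c}^{\overline t}tf(t)\,\mathrm dt+\int_{\underline t}^{-b(\nu)}tf(t)\,\mathrm dt=\int_\nu^{\overline t-c}v\,\big[f(v+c)+f(-b(v))b'(v)\big]\,\mathrm dv>0 .$$

If $b$ tended to $0$ at some $\nu\ge0$, then the limit of the left-hand side would be at most $\mathbb E[\tilde t]\le0$, a contradiction. Hence $b$ extends to a positive solution on $[0,\overline t-c]$.

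**Step 2 (The adversary).** Define

$$\sigma(t)=\begin{cases}t-c&\text{if }t>c,\\ 0&\text{if }-b(0)\le t\le c,\\ b^{-1}(-t)&\text{if }t<-b(0),\end{cases}$$

and let $\tilde\nu=\sigma(\tilde t)\ge\tilde t-c$. Given $\tilde\nu=v>0$, the type equals $v+c$ or $-b(v)$. By (5), the odds are $(v+b(v)):c$, so the conditional mean is $v$. It follows that

$$w^\circ:=\mathbb E[\tilde\nu]=\mathbb E\big[\tilde t\,\mathbb 1_{\tilde t\notin[-b(0),c]}\big].$$

Moreover, $\mathbb E[\tilde t\,\mathbb 1_{\tilde\nu=0}]=\mathbb E[\tilde t]-w^\circ<0$. Thus $\tilde\nu$ is feasible in (4), and $w_\infty\le w^\circ$.

**Step 3 (The principal).** Let $u(t)=t+\theta(\sigma(t))(\sigma(t)-t)$. Since $\theta(0)=1$ and $\mathbb E[\tilde\nu-\tilde t\,|\,\tilde\nu]=0$ on $\{\tilde\nu>0\}$, we have $\mathbb E[u(\tilde t)]=w^\circ$.

We claim that $\sigma(t)$ minimizes $\theta(v)(v-t)$ over $v\in[(t-c)^+,\overline t-c]$. If $t\ge0$, then $v\ge\sigma(t)$ and $\sigma(t)-t\le0$, so

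$$\theta(v)(v-t)\ge\theta(v)(\sigma(t)-t)\ge\theta(\sigma(t))(\sigma(t)-t).$$

If $t<0$, then the logarithmic derivative $(v-t)^{-1}-(v+b(v))^{-1}$ has the sign of $b(v)+t$. The claim follows because $b$ is increasing.

The proposed mechanism is feasible because $\varphi_i\le1/I$. We have $y_i^+=m$ for all agents except at most one, and for that agent $t_i-m=c$. By (1) and the claim,

$$\pi(\boldsymbol t)\ge\frac1I\sum_i\big[t_i+\theta(m)(m-t_i)\big]-\frac cI\ge\frac1I\sum_iu(t_i)-\frac cI .$$

The guarantee is therefore at least $w^\circ-c/I$. By Theorem 3, $w^\circ-c/I\le w_\infty$ for every $I$. As $w_\infty$ does not depend on $I$, we conclude that $w_\infty=w^\circ$.

**Step 4 (Favored agents).** If all types equal $t$, then a favored-agent mechanism almost surely pays $(t-c)^++\min\{t,c\}\mathbb 1_{t\le\nu^\star+c}$. The expectation of the second term is at most $(\mathbb E[\min\{\tilde t,c\}])^+=0$. Always inspecting guarantees $\mathbb E[(\tilde t-c)^+]$, so this is the value of $z^{\rm FA}$. It is smaller than $w^\circ$ because $\sigma(t)\ge(t-c)^+$, with strict inequality for $t<-b(0)$. ∎

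### Proof of Theorem 5

Apply Proposition 1 with $\Lambda=1$, and fix $\boldsymbol t$. Let $d_j(\nu)=1$ if $x_j\ge\nu$ and $d_j(\nu)=a_j(\nu)$ otherwise. Put $D=\sum_jd_j$ and $D_i=D-d_i+a_i$. These functions are upper semicontinuous and vanish at $\overline\nu$, and $D_i$ does not depend on $t_i$.

**Step 1 (One supply level).** For an integer $k\ge K$, let $\nu^k$ and $\nu_i^k$ be the largest prices in $[0,\overline\nu]$ with $D\ge k$ and $D_i\ge k$, respectively, or $0$ if there is none. Since $D-1\le D_i\le D$, we have $\nu^{k+1}\le\nu_i^k\le\nu^k$. Moreover, $\nu_i^k=\nu^k$ whenever $x_i<\nu^k$. Set $\phi_i=a_i(\nu_i^k)$.

If $D(\nu^k)\le k+1$, let $p_i=d_i(\nu^k)$. Otherwise $\nu_i^k=\nu^k$ for all $i$. In that case the right limit of $D$ at $\nu^k$ is at most $k$, and we let $\boldsymbol p$ be the convex combination of $\boldsymbol d(\nu^k)$ and its right limit whose entries sum to $k$. In both cases:

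- $\phi_i\le p_i\le1$, with $p_i=1$ if $x_i>\nu^k$ and $p_i=\phi_i$ if $x_i<\nu^k$;
- $\sum_ip_i\le k+1$, and $\sum_ip_i\ge k$ unless $\nu^k=0$.

With $q_i=p_i-\phi_i$, condition (IC) holds, and the payoff satisfies

$$\pi^k=\sum_i(p_ix_i+\phi_ic_i)\ge k\nu^k+\sum_i\big[(x_i-\nu^k)^++\phi_i\min\{t_i-\nu^k,c_i\}\big].$$

**Step 2 (The loss).** Let $N_k$ be the number of agents with $\nu_i^k<\nu^k$. All of them have $x_i\ge\nu^k$. If there is such an agent, then $D(\nu^k)<k+1$, and hence $N_k\le k$. Apply (c) at the prices $\nu_i^k$, and then use the monotonicity of $h_i$ and (b). This gives

$$s\le\pi^k-(k-K)\nu^k+N_k(\nu^k-\nu^{k+1})\le\pi^k+\int_{\nu^{k+1}}^{\nu^k}\min\{K,n(\nu)\}\,\mathrm d\nu,$$

where $n(\nu)$ is the number of agents with $x_i\ge\nu$.

**Step 3 (Averaging).** The mechanism that serves and inspects the $K$ highest positive net claims pays $\pi^0=\int_0^\infty\min\{K,n(\nu)\}\,\mathrm d\nu$. Summing over $k=K,\dots,K+R-1$ thus yields $Rs\le\pi^0+\sum_k\pi^k$.

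Together, these $R+1$ mechanisms allocate at most $K+\sum_k(k+1)=(R+1)(K+R/2)$ goods. Multiply their probabilities by $K/((R+1)(K+R/2))$, which is at most $1/(R+1)$, and add them. The result satisfies (FC) and (IC) and pays at least

$$\frac R{R+1}\cdot\frac K{K+R/2}\cdot s(\boldsymbol t).$$

For $R=1$, the factor is at least $1/3$. For $R=\lfloor\sqrt{2K}\rfloor$, it is at least $(1-1/\sqrt{2K})^2\ge1-\sqrt{2/K}$. Property (a) completes the proof. ∎

### Proof of Theorem 6

Under a product distribution, each agent's menu is independent of his type. Hence $z^\star\le w_1$ follows as in Proposition 1. Step 2 of that proof uses only the continuity of $\psi_i$, so it provides functions $u_i$ satisfying (a) and (6) with $\Lambda=1$.

Let $h_i(\nu)$ be the $i$-th term in (6). It is continuous and nondecreasing, and (b) holds. By the minimax theorem, for each $\nu$ there is a menu $(p_i^\nu,r_i^\nu)\in\mathcal M_i$ with

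$$u_i\le h_i(\nu)+r_i^\nu-\nu p_i^\nu\qquad\text{on }\mathcal T_i . \tag{8}$$

At $\nu=\overline\nu$ we have $h_i=\max u_i$, and we choose the zero menu.

Assume first that $K$ exceeds a large absolute constant, and put $\epsilon=K^{-1/5}$ and $\Gamma=36\epsilon^{-6}$. All implied constants below are absolute. Let $\nu_n=\overline\nu(1+\epsilon)^{-n}$ for $n=0,\dots,N$, where $N$ is so large that $K\nu_N\le\eta$. At the integer time $n$, the clock shows agent $i$ his menu for the price $\nu_n$. Menus are interpolated linearly between integers and stay constant after time $N$.

Fix $\boldsymbol t$ and write $s=s(\boldsymbol t)$. Let $p_i(\tau)$ and $r_i(\tau)$ be the entries at $t_i$ of the menu shown at time $\tau$. By (8) and the monotonicity of $h_i$,

$$\begin{aligned}
r_i(\tau)&\ge u_i(t_i)-h_i(\nu_n)&&\text{for }\tau\ge n,\\
r_i(\tau)&\ge u_i(t_i)-h_i(\nu_n)+\nu_{n+1}p_i(\tau)&&\text{for }\tau\in[n,n+1],\ n<N .
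\end{aligned} \tag{9}$$

Put $D(\tau)=\sum_ip_i(\tau)+(\tau-N)^+$ and $D_i=D-p_i$. These functions are continuous, start at $0$ and are unbounded. Let $\tau(k)$ and $\tau_i(k)$ be the first times at which $D$ and $D_i$ reach the level $k$. Then $\tau(k)\le\tau_i(k)\le\tau(k+1)$.

*Component A* offers agent $i$ the average of the menus at the times $\tau_i(k)$, where $k$ is uniform on $J=[(1+5\epsilon)K,(1+6\epsilon)K]$. This menu does not depend on $t_i$.

**Step 1 (Demand of A).** We have

$$p_i(\tau_i(k))=D(\tau_i(k))-k=\int_k^{k+1}\mathbb 1_{v<D(\tau_i(k))}\,\mathrm dv .$$

If the indicator equals $1$, then $\tau(v)<\tau_i(k)$, and so $D_i(\tau(v))<k$. This means that $v-p_i(\tau(v))<k\le v$. For fixed $v$, such levels $k$ therefore form a set of measure at most $p_i(\tau(v))$. By Fubini's theorem and because $\sum_ip_i(\tau(v))\le v$,

$$\sum_i\int_Jp_i(\tau_i(k))\,\mathrm dk\le\int_{J+[0,1]}v\,\mathrm dv\le(\epsilon K+1)\big((1+6\epsilon)K+1\big).$$

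Dividing by $|J|=\epsilon K$ shows that A allocates at most $(1+O(\epsilon))K$ goods.

**Step 2 (Payoff of A).** Let $s>0$. Given $k\in J$, let $n\le N$ be the largest integer with $n<\tau(k)$. If $n=N$ or $K\nu_n\le\epsilon s$, then (9) and (b) give a payoff of at least $s-K\nu_n\ge(1-\epsilon)s-\eta$.

Otherwise $D$ is affine on $[n,n+1]$, and $D(n)<k\le D(n+1)$. In this case call $k$ *bad* if $D(n+1)<k+1/\epsilon$. If $k$ is not bad, then every $\tau_i(k)$ lies in $[\tau(k),n+1]$, and

$$\frac{n+1-\tau_i(k)}{n+1-\tau(k)}\ge\frac{D(n+1)-k-1}{D(n+1)-k}\ge1-\epsilon .$$

Since $p_i$ is affine and nonnegative on $[n,n+1]$, it follows that $p_i(\tau_i(k))\ge(1-\epsilon)p_i(\tau(k))$. By (9), the payoff is then at least $s-K\nu_n+(1-\epsilon)k\nu_{n+1}\ge s$.

Let $n^\circ$ be the first integer in $\{1,\dots,N\}$ with $D(n^\circ)\ge(1+5\epsilon)K$. Call the profile *early* if $n^\circ$ exists and $K\nu_{n^\circ}>\Gamma s$. If the profile is not early, then every bad $k$ lies within $1/\epsilon$ of some $D(n+1)$ with $\epsilon s/2\le K\nu_{n+1}\le\Gamma s$. There are $O(\epsilon^{-1}\log(1/\epsilon))$ such indices. Hence $k$ is bad with probability $O(\epsilon^{-3}\log(1/\epsilon)/K)=O(\epsilon)$. As payoffs are nonnegative, A then earns at least $(1-O(\epsilon))s-\eta$.

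**Step 3 (Component B).** The functions $g_i(\nu)=(u_i(t_i)-h_i(\nu))^+$ are continuous and nonincreasing, and they vanish at $\overline\nu$. Let $\hat\nu$ be the unique solution of $\sum_lg_l(\nu)=\epsilon K\nu$ in $[0,\overline\nu]$. Let $\hat\nu_i\le\hat\nu$ be the solution when agent $i$ is omitted from the sum. By (b), $\epsilon K\hat\nu\ge s-K\hat\nu$, and so $K\hat\nu\ge s/2$.

Let $j$ maximize $g_j(\hat\nu)$. Every $i\ne j$ satisfies $g_i(\hat\nu)\le\epsilon K\hat\nu/2$, which implies $\hat\nu_i\ge\hat\nu/2$.

*Component B* gives agent $i$ his menu at time $n\in\{0,\dots,N\}$ with weight

$$\beta_{in}=\epsilon^2\sqrt{\hat\nu_i/\nu_n}\;\mathbb 1_{2\nu_n\ge\hat\nu_i}\;\frac K{K+D_i(n)},$$

which does not depend on $t_i$. Summing a geometric series gives $\sum_n\beta_{in}=O(\epsilon)$. As $K+D_i(n)\ge D(n)$, we also have

$$\sum_{i\ne j}\beta_{in}p_i(n)\le\epsilon^2K\sqrt{\hat\nu/\nu_n}\;\mathbb 1_{4\nu_n\ge\hat\nu}.$$

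Summing over $n$ and adding agent $j$ shows that B allocates $O(\epsilon K)$ goods at every profile.

**Step 4 (Early profiles).** Let $s>0$, let the profile be early, and write $n=n^\circ$.

Suppose first that $\nu_{n-1}\le\hat\nu$. All stopping times in A are at least $n-1$. By (9) and $r_i\ge0$, A earns at least

$$\sum_ig_i(\nu_{n-1})\ge\epsilon K\hat\nu\ge\epsilon\Gamma s\ge s .$$

Suppose next that $\hat\nu<\nu_{n-1}$. Then $u_j(t_j)\le h_j(\hat\nu)+g_j(\hat\nu)\le h_j(\nu_{n-1})+\epsilon K\nu_{n-1}$. Add (8) at the price $\nu_n$ for all $i\ne j$, and use (b) at $\nu_{n-1}$. This yields

$$\sum_{i\ne j}r_i(n)\ge s+\nu_n(D(n)-1)-(1+\epsilon)K\nu_{n-1}\ge\nu_n\big(D(n)-(1+4\epsilon)K\big)\ge\frac\epsilon3\,\nu_n\big(K+D(n)\big),$$

where the last step uses $D(n)\ge(1+5\epsilon)K$. For $i\ne j$ we have $\hat\nu/2\le\hat\nu_i\le2\nu_n$, so $\beta_{in}\ge\epsilon^2\sqrt{\hat\nu/(2\nu_n)}\,K/(K+D(n))$. Hence B earns at least

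$$\frac{\epsilon^3}3\sqrt{\frac{K\hat\nu\cdot K\nu_n}2}\ge\frac{\epsilon^3\sqrt\Gamma}6\,s=s .$$

**Step 5 (Conclusion).** Add the menus of A and B, and divide by $1+C'\epsilon$ for a sufficiently large absolute constant $C'$. By Steps 1 and 3, at most $K$ goods are allocated, and each agent's weights sum to at most $1$. His menu therefore belongs to $\mathcal M_i$, and it depends only on $\boldsymbol t_{-i}$.

By Steps 2 and 4, the payoff is at least $(1-O(\epsilon))s-\eta$ whenever $s>0$. The same holds for $s\le0$ because payoffs are nonnegative. By (a), the guarantee is at least $(1-O(K^{-1/5}))w_1-2\eta$.

Finally, fix an absolute constant $K_0$ such that this argument applies and gives a factor of at least $1/2$ for all $K\ge K_0$. If $K<K_0$, then (b) also holds with $K_0$ in place of $K$. Run the construction with $K_0$ and multiply all menus by $K/K_0$. The result is feasible for $K$ goods and achieves the factor $\gamma=1/(2K_0)$. Choosing $C\ge K_0^{1/5}$ sufficiently large and replacing $\eta$ by $\eta/2$ completes the proof. ∎
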